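\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm,paralist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{OpRel}[theorem]{Operations, relations and monoids}
\newtheorem{GenQ}[theorem]{Generalized quasiorders}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Quord}{Quord}
\DeclareMathOperator{\gQuord}{gQuord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ar}{ar}
\newcommand{\gQ}[1]{\gQuord^{(#1)}}
\newcommand{\tra}{\mathsf{tra}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ul}{\underline}
\newcommand{\cV}{\mathcal V}
\let\rho=\varrho

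\title{The arity of generalized quasiorders in\\
the Galois connection $\End-\gQuord$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a finite set, the u-closed monoids are known to be the endomorphism
monoids of generalized quasiorders. We prove the sharp form of this
theorem for a base set $A$ of any cardinality: generalized quasiorders of
arity $m$ suffice if and only if $m\ge|A|$, and each $m$ with
$2\le m\le|A|$ is exactly what some locally closed monoid needs. Every
infinite set carries a proper, locally closed, u-closed monoid whose
finitary generalized quasiorders are all trivial. On the other hand, arity
two suffices for every finite algebra in a congruence distributive variety,
since its generalized quasiorders are conjunctions of quasiorders. Among
locally finite congruence modular varieties this decomposition
characterizes distributivity. We also disprove a conjecture on bounded
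orders and construct a $\gQuord$-complete variety which is not congruence
modular.
\end{abstract}

\section*{Introduction}

Whether an operation preserves a quasiorder can be read off from its
translations, the unary functions that arise when all arguments but one are
fixed. Jakub{\'\i}kov\'a-Studenovsk\'a, P\"oschel and Radeleczki \cite{JPR}
found the relations of higher arity behind this phenomenon, the
\emph{generalized quasiorders}. Their main theorem \cite[Theorem~4.2]{JPR}
describes the u-closure of a set $M$ of unary maps on a finite set $A$ as
$\overline M=\End\gQuord M$. Moorhead and P\"oschel \cite{MP} extended this
Galois theory to translations in several variables, again for finite $A$.

The proof in \cite{JPR} uses a relation of arity $|A|$. Arity two is known
to be too small in general \cite[Remark~5.4]{JPR}, but to our knowledge the
range in between had not been decided. So we ask: \textsl{Which arity is
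really needed, and what becomes of the theorem for infinite $A$?} Both
parts have the same answer (Theorem~\ref{main}). For every set $A$ with at
least two elements and every cardinal $m\geq 1$,
\[
\overline M=\End\gQ{m}M\ \text{ for all }M\subseteq A^A
\quad\iff\quad m\ge|A|,
\]
and each step of the hierarchy up to $|A|$ is proper. The implication
``$\Leftarrow$'' is an adaptation of the argument in \cite{JPR}; the new
part is the converse. For infinite $A$ one might hope to keep finitary
relations by passing to locally closed monoids. The projective plane over
an algebraically closed field shows that this fails completely
(Proposition~\ref{plane}).

The next question is: \textsl{For which algebras are ordinary quasiorders
enough?} By \cite[Section~5]{JPR2} this is so on a two-element set and for
the polymorphism clones of an equivalence relation or a lattice order. We
prove it for all locally finite algebras in congruence distributive
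varieties and for all algebras with a majority polynomial
(Theorem~\ref{CD}). For finite algebras of this kind the main theorem of
\cite{JPR} thus becomes $\overline M=\End\Quord M$. It was conjectured in
\cite{JPR2} that the result for lattice orders extends to all finite
bounded orders. This turns out to be true in the congruence distributive
case and false in general (Corollary~\ref{orders}, Example~\ref{tardos}).

Finally, affine complete varieties are congruence distributive by a theorem
of Kaarli and McKenzie \cite{KM}, and \cite[Section~6]{JPR} asks whether
the same holds for $\gQuord$-complete varieties. The answer is no
(Theorem~\ref{variety}).

\textsl{Section~\ref{sec:pre}} sets up the notions for arbitrary sets and
arities, and \textsl{Section~\ref{sec:gal}} describes the Galois closures.
The least arity is determined in \textsl{Section~\ref{sec:ar}}.
\textsl{Section~\ref{sec:cd}} treats congruence distributivity and
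\textsl{Section~\ref{sec:var}} the $\gQuord$-complete variety.
\textsl{Section~\ref{sec:end}} lists what remains open.

\section{Preliminaries}\label{sec:pre}

The base set $A$ may be finite or infinite, and $|A|\ge2$. We follow the
terminology of \cite{JPR}, whose statements are quoted by their numbers in
the arXiv version of July 2023.

\begin{OpRel}
Operations are finitary. A \emph{relation} is a subset $\rho\subseteq A^I$,
where $I$ is a nonempty set, and its \emph{arity} is the cardinal $|I|$.
Operations act on tuples coordinatewise, $\Pol$ and $\End$ have their usual
meaning, and $\ul c$ is the constant tuple with value $c$. The set of
constant maps $A\to A$ is denoted by $C$.

For a monoid $M\le A^A$ let $M^*$ be the set of operations all of whose
translations lie in $M$. The monoid is \emph{u-closed} if $M^*$ is a clone.
The \emph{u-closure} $\overline M$ of a set $M\subseteq A^A$ is the least
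u-closed monoid containing it. For $\emptyset\ne S\subseteq A$ we regard
$M|_S:=\{h|_S\mid h\in M\}\subseteq A^S$ as a relation. In particular $M$
itself is a relation of arity $|A|$, called $\Gamma_M$ in \cite{JPR}. We
call $M$ \emph{locally closed} if it contains every $g$ with
$g|_S\in M|_S$ for all finite $S$. For finite $A$ this is no restriction.
\end{OpRel}

\begin{GenQ}
A matrix $f:I\times I\to A$ has \emph{rows} $f(i,\cdot)$, \emph{columns}
$f(\cdot,j)$ and \emph{diagonal} $(f(i,i))_{i\in I}$. A relation
$\rho\subseteq A^I$ is \emph{reflexive} if it contains all $\ul c$. It is
\emph{transitive} if it contains the diagonal of each matrix whose rows and
columns belong to $\rho$. A \emph{generalized quasiorder} is a relation with
both properties; for $|I|=2$ this is an ordinary quasiorder. Both properties
are inherited by intersections, so every $\rho$ has a transitive closure
$\rho^\tra$.

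We write $\gQ{m}M$ for the generalized quasiorders of arity $m$ preserved by
$M$, and $\gQuord M$ for all those of \emph{finite} arity. Further,
$\Quord M:=\gQ2M$. For an algebra $(A,F)$, the sets $\gQuord(A,F)$ and
$\Quord(A,F)$ are defined in the same way.
\end{GenQ}

The next two lemmas are known for finite sets \cite{JPR,JPR2}. We include
the proofs because our arities may be infinite.

\begin{lemma}\label{basic}
Let $h\in A^A$.
\begin{compactenum}[\rm(a)]
\item If $\rho\subseteq A^J$ is a generalized quasiorder and $\pi:J\to I$,
then $\{r\in A^I\mid h\circ r\circ\pi\in\rho\}$ is a generalized quasiorder.
\item If $h$ preserves a reflexive relation $\sigma$, then it preserves
$\sigma^\tra$.
\item If $n\le m$, then $\End\gQ mM\subseteq\End\gQ nM$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (a), apply the transitivity of $\rho$ to the matrix
$h(f(\pi j,\pi j'))$. By (a), the preimage of $\sigma^\tra$ under $h$ is
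transitive; it contains $\sigma$, and (b) follows. For (c), add fictitious
coordinates, i.e., use (a) with $h=\id$ and injective $\pi$. This does not
change the endomorphisms.
\end{proof}

\begin{lemma}\label{xi}
\begin{compactenum}[\rm(a)]
\item An operation preserves a generalized quasiorder if and only if all its
translations do.
\item A monoid $M\le A^A$ is u-closed if and only if, as a relation, it is a
generalized quasiorder.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) ``Only if'' follows from reflexivity. For the converse we use induction
on the arity $n$ of the operation $f$. For $r^1,\dots,r^n\in\rho$, the
matrix with entries $f(r^1_i,\dots,r^{n-1}_i,r^n_j)$ has its rows in $\rho$
by hypothesis and its columns in $\rho$ by induction. Its diagonal is
$f(r^1,\dots,r^n)$.

(b) If $M^*$ is a clone, it contains the binary projections and is closed
under identification of variables. Hence $M$ is reflexive and transitive.
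Conversely, $M=\End\{M\}$, so (a) shows that $M^*=\Pol\{M\}$ is a clone.
\end{proof}

\section{The Galois connection $\End-\gQ m$}\label{sec:gal}

A set $M$ has the same generalized quasiorders and the same u-closure as the
monoid generated by $M\cup C$. So it is enough to consider monoids
containing $C$.

\begin{proposition}\label{closure}
Let $C\subseteq M\le A^A$ and let $m\ge1$ be a cardinal. Then
\[
\End\gQ mM=\{g\in A^A\mid g|_S\in(M|_S)^\tra\text{ whenever }
S\subseteq A,\ 1\le|S|\le m\}.
\]
If $m\ge|A|$, then this monoid equals $\overline M$.
\end{proposition}

\begin{proof}
By \ref{basic}(b), $(M|_S)^\tra$ is a generalized quasiorder preserved by
$M$. It contains $\id|_S$, so \ref{basic}(c) gives ``$\subseteq$''.
Conversely, let $g$ belong to the right-hand side, let $r\in\rho\in\gQ mM$,
and let $S$ be the set of entries of $r$. The relation
$\{\varphi\in A^S\mid\varphi\circ r\in\rho\}$ contains $M|_S$ and is
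transitive by \ref{basic}(a). Hence it contains $g|_S$, i.e.,
$g\circ r\in\rho$.

By \ref{xi}(a) the monoid $\End\gQ mM$ is u-closed, so it contains
$\overline M$. If $m\ge|A|$, the choice $S=A$ shows that it lies in
$M^\tra$, and $M^\tra\subseteq\overline M$ by \ref{xi}(b).
\end{proof}

The closed sets on the relational side are asked for in
\cite[Section~6]{JPR}. For finite $A$ they have a simple description.

\begin{proposition}
Let $A$ be finite and let $Q$ be a set of finitary generalized quasiorders.
Then $Q=\gQuord\End Q$ if and only if $Q$ is closed under definitions by
quantifier-free primitive positive formulas and under taking transitive
closures of projections.
\end{proposition}

\begin{proof}
Necessity follows from \ref{basic}. Conversely, by \ref{xi}(a), every
$\sigma\in\gQuord\End Q$ is preserved by $(\End Q)^*=\Pol Q$. Thus $\sigma$
is primitive positive definable from $Q$ \cite{PK}, so it is a projection of
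a member of $Q$. As $\sigma=\sigma^\tra$, we get $\sigma\in Q$.
\end{proof}

\section{The arity of a u-closed monoid}\label{sec:ar}

\begin{definition}
The \emph{arity} $\ar M$ of a u-closed monoid $M\le A^A$ is the least
cardinal $m\ge1$ with $M=\End\gQ mM$. By \ref{closure}, $\ar M\le|A|$.
\end{definition}

We first show that this bound is attained. On finite sets the examples are
not even determined by arbitrary relations of smaller arity.

\begin{proposition}\label{finite}
On every finite set $A$ there are a u-closed monoid $M$ and a map
$g\notin M$ such that $g|_S\in M|_S$ for all nonempty proper subsets
$S\subset A$.
\end{proposition}

\begin{proof}
For $|A|=2$ let $M=\{\id\}\cup C$, the endomorphism monoid of a linear
order, and let $g$ be the transposition.

For $A=\{0,1,2\}$ we write maps as value tables and put
\[
M:=\{\id,(0,0,1),(0,0,2)\}\cup C,\qquad g:=(0,1,1).
\]
This is a monoid, and $g$ agrees with $\id$, $(0,0,1)$ and $\ul1$ on the
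three two-element subsets. Let $f$ be a matrix with rows and columns in $M$.
If $f(0,0)\ne0$, then row $0$ and all columns are constant, so $f$ is
constant. If $f(0,0)=f(1,1)=0$, the diagonal lies in $M$. In the remaining
case $f(0,0)=0$, and row $1$ is either $\id$ or a nonzero constant. If it is
$\id$, then column $2$ is $\ul2$. If it is constant, then column $0$ is
$\id$, so rows $1$ and $2$ are $\ul1$ and $\ul2$. Both times the diagonal is
$\id$.

Now let $|A|\ge4$. Split $A=B\cup T$ with $|B|=2$, and order $A$ by $b<t$
for all $b\in B$, $t\in T$. Let $M$ consist of $\id$ and all non-injective
monotone maps, and let $g$ be the transposition of $B$. For $a\in A$ let
$e_a$ send $a$ to another element of the same level and fix all other
points. Then $g\circ e_a\in M$ agrees with $g$ outside $a$.

To see that $M$ is u-closed we use that every idempotent monotone
$p:A^2\to A$ is a projection. This is known from the theory of projective
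orders \cite{Cor}, and here is a direct proof. For $B=\{b,b'\}$, the element
$p(b,b')$ lies below $p(t,t)=t$ for all $t\in T$, so it lies in $B$. After
exchanging variables and names if necessary, $p(b,b')=b$. For $t,t'\in T$ we
get $b,b'\le p(t,b')\le t$, hence $p(t,b')=t$ and then $p(t,t')=t$. So for
$a\in B$ and any $y$ the element $p(a,y)$ lies below all of $T$, hence in
$B$. From $p(a,t')\ge p(a,a)=a$ we get $p(a,t')=a$, and then $p(a,a')=a$ for
$a'\in B$. Finally $b,b'\le p(t,a)\le t$ gives $p(t,a)=t$.

A matrix $f$ with rows and columns in $M$ is monotone, and so is its
diagonal $d$. If $d$ is not injective, then $d\in M$. Otherwise $d$ is an
automorphism and $d^{-1}\circ f$ is a projection. Then $d$ is a row or a
column of $f$, and again $d\in M$.
\end{proof}

For infinite $A$ we use that a projective plane is not an affine plane,
although each of its small subsets lies in one.

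\begin{proposition}\label{plane}
Let $A$ be the projective plane over an algebraically closed field $K$ of
characteristic $0$, and let $M:=\mathrm{PGL}_3(K)\cup C$.
\begin{compactenum}[\rm(a)]
\item $M$ is locally closed and u-closed.
\item $\End\gQuord M=A^A$. Hence each finitary generalized quasiorder of $M$
is preserved by all operations on $A$.
\item The map $g(x:y:z):=(x^2:y^2:z^2)$ is not in $M$, but
$g|_S\in(M|_S)^\tra$ whenever $1\le|S|<|A|$.
\end{compactenum}
\end{proposition}

\begin{proof}
(a) A nonconstant map that agrees with a member of $M$ on every finite set
agrees with a projectivity on every finite set. A projectivity is determined
by its values on a projective frame, so $M$ is locally closed.

Let $f$ be a matrix with rows and columns in $M$. If all rows or all columns
are constant, the diagonal is a column or a row. We assume that some row and
some column are projectivities and derive a contradiction.

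At most one row is constant. Indeed, two constant rows have different values
$c,c'$, because some column is injective. Then all columns are injective, so
$c$ occurs in only one row, although some other row is surjective. In the
same way at most one column is constant. Since $K$ is algebraically closed,
any two projectivities agree at some point. Applied to two nonconstant rows,
this yields a column which is not injective, hence constant. So there is
exactly one constant column $y_1$ and, by symmetry, exactly one constant row
$x_1$. Both have the value $c:=f(x_1,y_1)$.

Choose $x,x'$ such that $x_1,x,x'$ are not collinear, and let
$\alpha,\alpha'$ be the rows $x,x'$. The projectivity $\alpha^{-1}\alpha'$
fixes $y_1$. It acts on the pencil of lines through $y_1$, which is a
projective line over $K$, so it fixes a line $\ell\ni y_1$. For
$y\in\ell\setminus\{y_1\}$ the three points $f(x_1,y)=c$, $f(x,y)$,
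$f(x',y)$ lie on the line $\alpha(\ell)=\alpha'(\ell)$. This is impossible,
because column $y$ is a projectivity.

(b), (c) Let $1\le|S|<|A|$, $R:=(M|_S)^\tra$ and $\varphi:S\to A$. Through a
point outside $S\cup\varphi(S)$ there pass $|A|$ lines, so one of them
misses this set. Choose coordinates in which its complement is
$E=\{(1:u:v)\}=K^2$. Then $R_E:=R\cap E^S$ is a generalized quasiorder on
$E$, preserved by all invertible affine maps. By \ref{xi}(a) it is preserved
by addition. Every linear map is a sum of two invertible ones, so $R_E$ is
preserved by all affine maps. By \ref{xi}(a) again, it is preserved by the
coordinatewise multiplication of $K^2$.

Therefore $R_E=\mathcal A\times\mathcal A$ for a $K$-algebra
$\mathcal A\subseteq K^S$ containing the constants. Since $\id|_S\in R_E$,
it contains both coordinate functions. If $w\in\mathcal A$ has no zero, the
projectivity exchanging the first two homogeneous coordinates turns
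$(1:w:0)$ into $(1:w^{-1}:0)$, so $w^{-1}\in\mathcal A$.

Thus $\varphi\in R$ as soon as the affine coordinates of $\varphi$ are
quotients of polynomials whose denominators have no zero on $S$. For finite
$S$ this holds for every $\varphi$ by interpolation, and (b) follows from
\ref{closure} and \ref{xi}(a). It also holds for $\varphi=g|_S$. Indeed, in
the new coordinates $g=(q_0:q_1:q_2)$ with quadratic forms $q_i$ that have
no common zero in $A$, and $g(S)\subseteq E$ means that $q_0$ has no zero on
$S$. Finally, $g$ is neither constant nor injective, so $g\notin M$.
\end{proof}

There are such fields of every infinite cardinality, so \ref{plane} applies
to every infinite set. Now we can prove the main result.

\begin{theorem}\label{main}
Let $A$ be any set with $|A|\ge2$. For a cardinal $m\ge1$ the following are
equivalent:
\begin{compactenum}[\rm(i)]
\item $\overline M=\End\gQ mM$ for all $M\subseteq A^A$,
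\item $M=\End\gQ mM$ for all locally closed u-closed monoids $M\le A^A$,
\item $m\ge|A|$.
\end{compactenum}
Moreover, every cardinal $n$ with $2\le n\le|A|$ is the arity of a locally
closed u-closed monoid on $A$.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is \ref{closure}, and (i)$\Rightarrow$(ii) is trivial.
(ii)$\Rightarrow$(iii) follows from the last assertion with $n=|A|$, which
we now prove for all $n$.

Take $B\subseteq A$ with $|B|=n$. By \ref{finite} or \ref{plane} there are a
locally closed u-closed monoid $M_0\le B^B$ and a map
$g_0\in B^B\setminus M_0$ with $g_0|_S\in(M_0|_S)^\tra$ for all
$S\subseteq B$ with $1\le|S|<n$. As in \cite[Proposition~4.8]{JPR}, put
$\rho:=M_0\cup\{\ul a\mid a\in A\}\subseteq A^B$. A matrix with rows and
columns in $\rho$ and with an entry outside $B$ is constant. Hence $\rho$ is
a generalized quasiorder on $A$, and
\[
M:=\End\rho=\{h\in A^A\mid h|_B\in\rho\}
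\]
is u-closed with $\ar M\le n$. It is locally closed because $M_0$ is.

Fix $b\in B$ and extend $g_0$ to a map $g\in A^A$ by the value $b$. Then
$g\notin M$. Let $S\subseteq A$ with $1\le|S|<n$. If $S\cap B=\emptyset$,
then $g|_S$ is constant. Otherwise consider the set of those
$\varphi\in B^{S\cap B}$ whose extension to $S$ by the value $b$ lies in
$(M|_S)^\tra$. It contains $M_0|_{S\cap B}$. It is transitive, as one sees
by filling up a matrix with entries $b$. So it contains $g_0|_{S\cap B}$. In
both cases $g|_S\in(M|_S)^\tra$, and \ref{closure} gives $\ar M\ge n$.
\end{proof}

In particular, none of the embeddings
$\mathcal K^{(m)}_A\hookrightarrow\mathcal K^{(n)}_A$ of \cite[5.6]{JPR}
with $m<n\le|A|$ is onto.

\section{Generalized quasiorders and congruence
distributivity}\label{sec:cd}

In this section all relations are finitary. For a generalized quasiorder
$\rho\subseteq A^m$ let $\pr_{ij}\rho:=\{(r_i,r_j)\mid r\in\rho\}$ and
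\[
\widehat\rho:=\{t\in A^m\mid(t_i,t_j)\in(\pr_{ij}\rho)^\tra
\text{ for all }i,j\}.
\]
This is the least conjunction of quasiorders that contains $\rho$. Every
operation preserving $\rho$ preserves the quasiorders $(\pr_{ij}\rho)^\tra$.
We need the following theorem of Gyenizse and Mar\'oti \cite{GM}:
\emph{in a locally finite congruence distributive variety, the lattice of
compatible quasiorders of each algebra is distributive.}

\begin{theorem}\label{CD}
Let $(A,F)$ be an algebra which
\begin{compactenum}[\rm(a)]
\item is locally finite and lies in a congruence distributive variety, or
\item has a majority polynomial.
\end{compactenum}
Then $\rho=\widehat\rho$ for every $\rho\in\gQuord(A,F)$.
\end{theorem}

\begin{proof}
(a) A tuple of $\widehat\rho$ and the finitely many tuples of $\rho$ which
witness this have their entries in a finite subalgebra. So we may assume
that $A$ is finite. We may also assume that $F$ is a clone containing the
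constants. Suppose that $\rho\ne\widehat\rho$, and choose a subuniverse $S$
of $(A,F)^m$ which is minimal with $\rho\subsetneq S\subseteq\widehat\rho$.

\textsc{Step 1: Localization.} This step is modelled on the use of
idempotent polynomials in tame congruence theory \cite{HM}. Let $T$ be the
monoid of all maps $S\to S$ of the form $s\mapsto p(s,\bar r)$, where
$p\in F$ and $\bar r$ is a list of tuples from $\rho$. These maps send
$\rho$ into $\rho$. By the minimality of $S$,
\begin{equation}\label{gen}
Ts=S\quad\text{for all }s\in S\setminus\rho.
\end{equation}
Among the idempotents $e\in T$ with $e(S)\not\subseteq\rho$ choose one with
minimal image, and fix $t\in e(S)\setminus\rho$. We claim:
\begin{equation}\label{collapse}
h\in eTe\ \text{ and }\ h(t)\in\rho\quad\Longrightarrow\quad
h(S)\subseteq\rho.
\end{equation}
Suppose that $h(s)\notin\rho$. Then $e(s)\notin\rho$, and by \eqref{gen}
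there is $h'\in T$ with $h'h(s)=e(s)$. The map $k:=eh'h$ fixes $e(s)$. By
the choice of $e$, an idempotent power of $k$ has image $e(S)$ and so fixes
$t$. This contradicts $k(t)\in\rho$.

\textsc{Step 2: One coordinate.} Fix $j\in\{1,\dots,m\}$. Let $q$ be the
compatible quasiorder of the algebra $S$ generated by the pairs
$(r,\ul{r_j})$ with $r\in\rho$. Let $\eta_i$ be the kernel of the $i$-th
projection on $S$. Since $t\in\widehat\rho$, for each $i$ there are
$r^1,\dots,r^n\in\rho$ with $t_i=r^1_i$, $r^l_j=r^{l+1}_i$ and $r^n_j=t_j$.
This gives the chain
\[
t\;\eta_i\;r^1\;q\;\ul{r^1_j}\;\eta_i\;r^2\;q\;\cdots\;\eta_i\;r^n\;q\;
\ul{t_j}.
\]
The algebra $S$ lies in the locally finite congruence distributive variety
generated by $(A,F)$. By \cite{GM},
\[
(t,\ul{t_j})\in\bigcap_i(q\vee\eta_i)=q\vee\bigcap_i\eta_i=q.
\]
So $t\notin\rho$ is joined to $\ul{t_j}\in\rho$ by a directed chain of pairs
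$(p(\bar s,r),p(\bar s,\ul{r_j}))$ with $p\in F$, $\bar s$ from $S$ and
$r\in\rho$. One of these pairs leads from $S\setminus\rho$ into $\rho$.
Using \eqref{gen}, write its parameters $\bar s$ as elements of $Tt$, and
apply a member of $T$ that sends its first component to $t$. We obtain
$p_j\in F$ and tuples $\bar r,r$ from $\rho$, all depending on $j$, with
\[
p_j(t,\bar r,r)=t\qquad\text{and}\qquad p_j(t,\bar r,\ul{r_j})\in\rho.
\]
Both conditions survive if we replace $p_j(z,\bar r,w)$ by
$e(p_j(e(z),\bar r,w))$, adding the parameters of $e$ to $\bar r$. After
this change \eqref{collapse} yields
\begin{equation}\label{column}
p_j(s,\bar r,\ul{r_j})\in\rho\quad\text{for all }s\in S.
\end{equation}

\textsc{Step 3: The matrix.} Call an $m\times m$-matrix \emph{admissible} if
its rows are in $\rho$, its columns are in $S$ and its diagonal is $t$. The
matrix with all columns equal to $t$ is admissible. Given an admissible
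matrix $(a_{ik})$ and an index $j$, take the data of Step~2 and put
\[
a'_{ik}:=p_j(a_{ik},\bar r_i,r_k),
\]
where $\bar r_i$ is the list of $i$-th entries of the tuples in $\bar r$.
Each new row is obtained by applying $p_j$ to the old row, to constant
tuples and to $r$, so it lies in $\rho$. The new diagonal is
$p_j(t,\bar r,r)=t$. If the old $k$-th column is $s$, the new one is
$p_j(s,\bar r,\ul{r_k})$. It lies in $S$, it lies in $\rho$ if $s$ does, and
for $k=j$ it lies in $\rho$ by \eqref{column}.

Doing this for $j=1,\dots,m$ in turn, we reach an admissible matrix with all
columns in $\rho$. Transitivity gives $t\in\rho$, a contradiction.

\medskip
(b) Let $\mathcal R$ be the set of reflexive compatible binary relations of
$(A,F)$. It is closed under intersections, products and converses. We first
show that for each finite $D\subseteq A$ there is a \emph{symmetric} map
$\mu:D^3\to A$ with $\mu(a,a,b)=a$ that preserves all $R\in\mathcal R$. The
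argument is the one-point extension familiar from generalized metric spaces
\cite{JMP}.

We define $\mu$ on three-element multisets, one after the other, and keep
the following condition: if some bijection $X\to Y$ consists of pairs from
$R\in\mathcal R$, then $(\mu X,\mu Y)\in R$. On multisets with a repeated
element, the rule $\mu(a,a,b)=a$ satisfies this. Let $Z$ be a new multiset.
Each bijection from an earlier $X$ to $Z$ generates some $R\in\mathcal R$,
and we need $\mu Z\in\{z\mid(\mu X,z)\in R\}$. These finitely many sets are
closed under the majority operation. Any two of them, given by $X,R$ and
$X',R'$, intersect, because $(\mu X,\mu X')\in R\circ R'^{-1}$. By the Helly
property of majority operations they have a common element, which we take as
$\mu Z$.

For $t\in\widehat\rho$ let $n_{ij}(t)$ be the least $n\ge1$ such that
$(t_i,t_j)$ lies in the $n$-th relational power of $\pr_{ij}\rho$. We prove
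$t\in\rho$ by induction on the sum of these numbers. If all of them are $1$,
then $t\in\rho$, since relations preserved by a majority operation are
determined by their binary projections \cite{BP}. Otherwise let
$n:=n_{ij}(t)\ge2$, let $\tau\in\mathcal R$ be the $(n-1)$-st power of
$\pr_{ij}\rho$, and choose $c$ with $(t_i,c),(c,t_j)\in\tau$. Take $\mu$ for
$D=\{t_1,\dots,t_m,c\}$. The matrix $(\mu(t_k,t_l,c))_{k,l}$ is symmetric
with diagonal $t$. Its $k$-th row $s$ lies in $\widehat\rho$, satisfies
$n_{i'j'}(s)\le n_{i'j'}(t)$ for all $i',j'$, and has
\[
(s_i,s_j)=(\mu(t_k,t_i,c),\mu(t_k,c,t_j))\in\tau.
\]
By induction all rows and columns lie in $\rho$, and hence so does $t$.
\end{proof}

\begin{corollary}\label{two}
Let $(A,F)$ be as in \ref{CD}, and let $M\subseteq A^A$ contain all its
translations. Then $\End\gQuord M=\End\Quord M$. For finite $A$ we have
\[
\overline M=\End\Quord M\qquad\text{and}\qquad
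(\overline M)^*=\Pol\Quord M.
\]
\end{corollary}

\begin{proof}
By \ref{xi}(a), each $\rho\in\gQuord M$ is compatible with $F$. So
$\rho=\widehat\rho$ is a conjunction of members of $\Quord M$. Now use
\ref{closure} and \ref{xi}(a).
\end{proof}

Among modular varieties, the hypothesis of \ref{CD}(a) cannot be weakened.

\begin{theorem}\label{modular}
A locally finite congruence modular variety $\cV$ is congruence distributive
if and only if $\rho=\widehat\rho$ holds for all compatible generalized
quasiorders of its finite algebras.
\end{theorem}

\begin{proof}
One direction is \ref{CD}. For the other we use commutator theory
\cite[Chapters~4 and~5]{FM}. If $\cV$ is not distributive, its finite free
algebra on three generators has a congruence $\alpha$ with
$[\alpha,\alpha]<\alpha$. So some finite $B\in\cV$ has an abelian congruence
$\beta\ne0$. Each $\beta$-class is an affine space over an abelian group,
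and the operations of $B$ are affine on products of classes.

Let $A\le B^3$ consist of the triples lying in one class. We write
$x+\lambda e_i$ for the triple obtained from $x\in A$ by adding $\lambda$ to
its $i$-th entry. Then
\[
\rho:=\{(x,\ x+\lambda_1e_1,\ x+\lambda_2e_2,\ x+\lambda_3e_3)\mid
x\in A,\ \lambda_1+\lambda_2+\lambda_3=0\}
\]
is reflexive and compatible. Let $(a_{ij})_{0\le i,j\le3}$ have its rows and
columns in $\rho$, and put $x:=a_{00}$. Let $\lambda^i$ and $\kappa^j$ be
the parameter triples of row $i$ and column $j$. For $i,j\ge1$,
\[
a_{ij}=x+\kappa^0_ie_i+\lambda^i_je_j=x+\lambda^0_je_j+\kappa^j_ie_i.
\]
Hence $\lambda^i_j=\lambda^0_j$ for $j\ne i$, and then also for $j=i$, since
the sums vanish. So $a_{ii}=x+(\kappa^0_i+\lambda^0_i)e_i$, and the diagonal
lies in $\rho$. Thus $\rho$ is a generalized quasiorder.

For $\lambda\ne0$ the tuple $(x,x+\lambda e_1,x,x)$ is not in $\rho$. It is
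in $\widehat\rho$, as the parameters $(\lambda,-\lambda,0)$ and
$(\lambda,0,-\lambda)$ show.
\end{proof}

We turn to the conjecture of \cite[Section~5]{JPR2}. It says that, for a
finite order $\le$ with $0$ and $1$, each generalized quasiorder preserved
by $\Pol(\le)$ is definable from $\le$ by a quantifier-free primitive
positive formula.

\begin{corollary}\label{orders}
The conjecture holds whenever $(A,\Pol(\le))$ generates a congruence
distributive variety.
\end{corollary}

\begin{proof}
A pair $(a,b)$ with $b\not\le a$ can be mapped monotonically to $(0,1)$, and
then to any pair in $\le$. The dual statement holds too. So the only
compatible quasiorders are $=$, $\le$, $\ge$ and $A^2$, and \ref{CD}
applies.
\end{proof}

\begin{example}\label{tardos}
The conjecture fails for the eight-element order of Tardos \cite{Tar}, given
by
\[
0<a_1,a_2<b_1,b_2<c_1,c_2<1.
\]
Let $\rho$ consist of all $r\in A^6$ such that $r_3$ and $r_4$ lie in one
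connected component of the subposet
\[
J(r):=\{z\mid r_1,r_2\le z\le r_5,r_6\}.
\]
This relation is reflexive and is preserved by monotone unary maps. Let
$(v_{ij})$ have its rows and columns in $\rho$, and let $d$ be its diagonal.
The columns give $v_{3i}\ge v_{ii}$ for $i=1,2$ and $v_{3i}\le v_{ii}$ for
$i=5,6$. Hence $J(\text{row }3)\subseteq J(d)$, and in the same way
$J(\text{column }4)\subseteq J(d)$. So $v_{33}$, $v_{34}$, $v_{44}$ lie in
one component of $J(d)$, i.e., $d\in\rho$. Thus $\rho$ is a generalized
quasiorder, and $\Pol(\le)$ preserves it by \ref{xi}(a).

Every $r\in\{0,1\}^6$ with $r_1,r_2\le r_3,r_4\le r_5,r_6$ belongs to
$\rho$, since either $r_3=r_4$ or $J(r)=A$. So each atomic formula valid on
$\rho$ follows from these inequalities. The tuple
$t=(a_1,a_2,b_1,b_2,c_1,c_2)$ satisfies them, but $J(t)=\{b_1,b_2\}$ is
disconnected, so $t\notin\rho$.
\end{example}

\section{$\gQuord$-complete varieties}\label{sec:var}

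Following \cite[Section~6]{JPR}, an algebra $(A,F)$ is
\emph{$\gQuord$-complete} if $\Pol\gQuord(A,F)$ is its clone of polynomial
operations. A variety is $\gQuord$-complete if all its members are. Algebras
in arithmetical varieties have a majority term, and their compatible
quasiorders are congruences. So, by \ref{CD}(b), for them
$\gQuord$-completeness is the same as affine completeness. In general the
two notions are far apart, as the following ordered variant of Polin's
variety \cite{Pol} shows.

\begin{definition}
Let $\mathbf U$ be the algebra on $U=\{*,0,1\}$ with the three constants and
the following binary operations. The operations $x\wedge y$ and $x\sqcup y$
are minimum and maximum on $\{0,1\}$, and have the value $*$ if an argument
is $*$. Further, $x+y:=*$ if $x=y=*$, and $x+y:=1$ otherwise. We put
$x^+:=x+x$. Let $\cV$ be the variety generated by $\mathbf U$.
\end{definition}

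Let $B\in\cV$. The following facts come from identities which are checked at
once in $\mathbf U$. We have $(x\wedge y)^+=(x\sqcup y)^+=x^+\wedge y^+$ and
$x\wedge1=x\wedge x^+=x$, and $*$ is absorbing for $\wedge$ and $\sqcup$.
The set $D:=\{x^+\mid x\in B\}$ is a distributive lattice under $\wedge$ and
$+$, with bounds $*$ and $1$. The operations $\wedge$ and $\sqcup$ are
mutually distributive semilattice operations with
$x\wedge(x\sqcup y)=x\wedge y^+$. Hence each set $L_d:=\{x\mid x^+=d\}$,
$d\in D$, is a distributive lattice under them. Its least element is
$x\wedge0$, for any $x\in L_d$.

Moreover, every term has a \emph{normal form} $P\wedge G$. Here $P$ is built
from $*$, $1$ and the $x_i^+$ by $\wedge$ and $+$, and $G$ is built from
$0$, $1$ and the $x_i$ by $\wedge$ and $\sqcup$. This follows by induction
from
\begin{align*}
(P\wedge G)\sqcup(P'\wedge G')&=(P\wedge P')\wedge(G\sqcup G'),\\
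(P\wedge G)+(P'\wedge G')&=\bigl((P\wedge G^+)+(P'\wedge G'^+)\bigr)\wedge1,
\end{align*}
since $G^+$ is the meet of the $x_i^+$ with $x_i$ occurring in $G$.

\begin{lemma}\label{unary}
Let $h$ be a unary polynomial of $B\in\cV$. Then
\begin{compactenum}[\rm(a)]
\item $h(*)=h(1)\wedge h(*)^+$, \ $h(0)^+=h(1)^+$ \ and \
$h(0)=h(0)\wedge h(1)$,
\item $h(0)=h(1)$ or $h(*)=*$,
\item $h$ is determined by $h(*)$, $h(0)$ and $h(1)$.
\end{compactenum}
\end{lemma}

\begin{proof}
Write $h(x)=w(x,\bar b)$ for a term $w=P\wedge G$. Each equation in (a) and
below is an identity in $x$ and $\bar b$, so it suffices to check it in
$\mathbf U$. There, by the normal form, $h$ is constant, or it fixes $*$ and
maps $\{0,1\}$ monotonically into itself. This gives (a). If $x$ does not
occur in $G$, then
\[
h(0)=h(1)\quad\text{and}\quad h(x)=(h(*)+x)\wedge h(1).
\]
If $x$ occurs in $G$, then
\[
h(*)=*\quad\text{and}\quad h(x)=h(0)\sqcup(h(1)\wedge x).
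\]
This proves (b). When both alternatives of (b) hold, both formulas reduce to
$x^+\wedge h(1)$. This proves (c).
\end{proof}

\begin{lemma}\label{separate}
Let $B\in\cV$ and $\{*,0,1\}\subseteq S\subseteq B$. If all translations of
$f:S^n\to B$ are restrictions of polynomials, then $f$ is the restriction of
a polynomial.
\end{lemma}

\begin{proof}
By \ref{unary}(c), applied to one variable after the other, two such maps
coincide if they agree on all tuples $\bar e$ with entries $*,0,1$. So we
need a polynomial that agrees with $f$ on these tuples. For
$J\subseteq\{1,\dots,n\}$, let $\bar u_J$ and $\bar v_J$ have the entry $1$
on $J$, and the entries $*$ and $0$, respectively, outside $J$.

By \ref{unary}(a), the value $f(\bar e)^+\in D$ depends only on the set
$\{i\mid e_i\ne*\}$, and it does so monotonically. Hence
$f(\bar e)^+=P(\bar e)$ for
\[
P(\bar x):=\sum_J\Bigl(f(\bar u_J)^+\wedge\bigwedge_{i\in J}x_i^+\Bigr).
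\]
Also by \ref{unary}(a), $f$ maps $\{0,1\}^n$ monotonically into one lattice
$L_d$. Let $Z$ be the set of variables on which this restriction depends.
Then $f$ agrees on $\{0,1\}^n$ with
\[
G(\bar x):=\bigsqcup_{J\subseteq Z}
\Bigl(f(\bar v_J)\wedge\bigwedge_{i\in J}x_i\Bigr).
\]
Let $\bar e'$ arise from $\bar e$ by replacing each $*$ by $1$. Repeated use
of the first equation in \ref{unary}(a) gives
$f(\bar e)=f(\bar e')\wedge P(\bar e)$. If $e_i\ne*$ for all $i\in Z$, then
$f(\bar e')=G(\bar e')=G(\bar e)$. If $e_i=*$ for some $i\in Z$, apply
\ref{unary}(b) to a translation that witnesses $i\in Z$. It shows that $P$
has the value $*$ at the tuple with $*$ in place $i$ and $1$ elsewhere, so
$P(\bar e)=*$. In both cases $f(\bar e)=P(\bar e)\wedge G(\bar e)$.
\end{proof}

\begin{theorem}\label{variety}
The variety $\cV$ is $\gQuord$-complete, but it is not congruence modular.
In particular it is not congruence distributive.
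\end{theorem}

\begin{proof}
Let $M$ be the monoid of unary polynomials of $B\in\cV$. By \ref{separate}
with $n=2$, the relation $M|_S$ is a generalized quasiorder for each
$S=\{*,0,1,x\}$ with $x\in B$. So each $g\in\End\gQuord M$ agrees with a
polynomial on every such $S$. By \ref{unary}(c) this polynomial does not
depend on $x$, and thus $g\in M$. By \ref{xi}(a) we get $\Pol\gQuord B=M^*$.
By \ref{separate} with $S=B$, this is the clone of polynomials.

A congruence modular variety has Gumm terms \cite{Gum}. These are ternary
terms $d_0,\dots,d_n,p$ with $d_0=x$ and $d_i(x,y,x)=x$, such that
$d_i,d_{i+1}$ agree alternately on the triples $(x,y,y)$ and $(x,x,y)$, and
such that $d_n(x,y,y)=p(x,y,y)$ and $p(x,x,y)=y$. Suppose that $\cV$ has
such terms. They are idempotent, so on $\{0,1\}$ each of them equals the
part $G$ of its normal form. Since $d_i(1,*,1)=1$, the middle variable does
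not occur in this part of $d_i$. By induction, all $d_i$ equal the first
projection on $\{0,1\}$. Then $p(0,1,1)=0$ and $p(0,0,1)=1$, which is
impossible because $G$ is monotone.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{main} settles the arity question for all base sets. The
question which algebras need only ordinary quasiorders is settled here for
locally finite modular varieties (Theorem~\ref{modular}), but not beyond
them. We leave the following problems open.

- Describe all locally finite varieties in which $\rho=\widehat\rho$ always
holds. Is Polin's variety one of them?

- Can local finiteness be dropped from \ref{CD}(a), as it can in the
presence of a majority polynomial?

- Is the converse of \ref{orders} true?

- Determine the least arities for the $d$-dimensional generalized
quasiorders of \cite{MP} with $d\ge2$. The present paper concerns $d=1$.

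\end{document}
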